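# A short proof of the classification of noncommutative ball maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helton, Klep, McCullough and Slinglend proved that a noncommutative analytic map between matrix balls which fixes the origin and sends boundary to boundary is, up to unitaries, the direct sum of the identity and a contractive map. We give a short, self-contained proof. It uses one inequality between two Taylor coefficients, obtained by evaluating at a partial permutation matrix, and one pair of singular vectors. The linear and higher-order terms are treated by the same argument.

## 1. The theorem

We use the definitions of [HKMS], writing $p,q,r,s$ for their $g',g,d',d$. Numbered references to [HKMS] follow the arXiv version of September 2008.

Let $x_{ij}$, for $1\le i\le p$ and $1\le j\le q$, be noncommuting letters. We say that $x_{ij}$ lies in *row* $i$ and *column* $j$. A *point* of size $n$ is a $p\times q$ block matrix
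$$X=[X_{ij}]=\sum_{i,j}E_{ij}\otimes X_{ij},\qquad X_{ij}\in\mathbb C^{n\times n},$$
where the $E_{ij}$ are matrix units. Matrices carry the operator norm.

An $r\times s$ *NC analytic function* $h$ on the $p\times q$ ball assigns to each point $X$ of size $n$ with $\|X\|<1$ a matrix $h(X)\in\mathbb C^{r\times s}\otimes\mathbb C^{n\times n}$. It is holomorphic for each $n$, and for some $\varepsilon>0$,
$$h(X)=\sum_w a_w\otimes w(X)\qquad(\|X\|<\varepsilon).\tag{1}$$
Here $w$ runs over all words in the letters, $a_w\in\mathbb C^{r\times s}$, and the series is summed by degree. We write $a_{ij}$ for the coefficient of $x_{ij}$. Constant matrices are tacitly tensored with $I_n$.

The function $h$ is *contractive* if $\|h(X)\|\le1$ whenever $\|X\|<1$. A contractive $h$ is an *NC ball map* if, whenever $\|X\|=1$ and $\lim_{t\uparrow1}h(tX)$ exists, this limit has norm $1$.

**Theorem.** *Let $h$ be a contractive $r\times s$ NC analytic function on the $p\times q$ ball, with $h(0)=0$. The following are equivalent.*

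**(a)** *$h$ is an NC ball map.*

**(b)** *The $p\times q$ block matrix $A=[a_{ij}]$ has norm $\sqrt{pq}$.*

**(c)** *We have $r\ge p$ and $s\ge q$, and there are unitaries $U\in\mathbb C^{s\times s}$ and $V\in\mathbb C^{r\times r}$ such that*
$$h(x)=V\begin{bmatrix}x&0\\0&\tilde h(x)\end{bmatrix}U^*,$$
*where $\tilde h$ is a contractive $(r-p)\times(s-q)$ NC analytic function with $\tilde h(0)=0$.*

Blocks with no rows or no columns are allowed. Every function of the form (c) is contractive and vanishes at $0$. Thus (a)⇔(c) is the whole of the main theorem of [HKMS], their Theorem 1.3, including its converse. Maps with $h(0)\ne0$ are treated in Section 4.

## 2. Earlier proofs and what is new

The proof in [HKMS, §§2–4] has three stages.

1. The linear part of $h$ is shown to be a complete isometry.
2. Complete isometries $\mathbb C^{p\times q}\to\mathbb C^{r\times s}$ are classified. This uses several families of test matrices and a uniqueness lemma for truncated shifts on a tensor product of two Fock spaces.
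3. The higher-order terms are controlled by the Schwarz lemma, integration over circles, and further applications of the Fock space lemma.

The classification in stage 2 also appears in earlier work of Blecher and Hay [BH, §3], whose approach rests on Hamana's triple envelope. Helton, Klep and McCullough [HKM1] extended the theorem to domains defined by linear pencils, using injective envelopes together with results of [HKMS]. Other arguments cover biholomorphic self-maps of the row ball [P2] and proper maps between bounded circular domains in the same number of variables [HKM2]. In those cases there is no summand $\tilde h$.

The simplest proof of the full theorem that I know of is therefore the original one, possibly with stage 2 replaced by an appeal to [BH].

**The contribution here is the proof.** Its key is the two-coefficient lemma below. The lemma says that if a linear coefficient preserves the length of a vector, then certain other coefficients, of any degree, annihilate that vector. Consequently the linear part need not be classified first, or even shown to be completely isometric. No operator space theory, Fock space model, Schwarz lemma, integration or induction on degree is needed. The only result used from complex analysis is the identity theorem.

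Several ingredients are borrowed, although no result from the references is assumed.

- Evaluation at nilpotent points is used in [HKMS, Lemma 2.4 and Proposition 3.1].
- The test matrix $\sum E_{ij}\otimes E_{ij}$ and the vectors called $f_j,g_i$ below occur in [HKMS, Proposition 3.6 and Lemma 3.7]. For linear maps, criterion (b) is implicit there. A related Choi matrix criterion for the trace norm is in [Pu].
- Reading coefficients from shift matrices is standard; see [KVV, Chapter 5] and the Cauchy estimates for the row ball in [P1]. The point here is the choice of a shift that lies in the $p\times q$ ball and displays the two required coefficients together.

## 3. The proof

Throughout this section $h$ is contractive.

Call $X$ *nilpotent* if $w(X)=0$ for all sufficiently long words $w$. If $X$ is nilpotent and $\|X\|\le1$, then $h(zX)$ equals the polynomial $\sum_w z^{|w|}a_w\otimes w(X)$ for small $z$, and hence for all $|z|<1$. Letting $z\uparrow1$ gives
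$$\Big\|\sum_w a_w\otimes w(X)\Big\|\le1,\tag{2}$$
with equality if $h$ is a ball map and $\|X\|=1$.

**Lemma (two coefficients).** *Let $w$ be a nonempty word different from $x_{ij}$.*

(i) *If the last letter of $w$ lies in row $i$, then $\|a_{ij}f\|^2+\|a_wf\|^2\le\|f\|^2$ for all $f\in\mathbb C^s$.*

(ii) *If the first letter of $w$ lies in column $j$, then $\|a_{ij}^*g\|^2+\|a_w^*g\|^2\le\|g\|^2$ for all $g\in\mathbb C^r$.*

*In particular, taking $w=x_{ij}^2$ shows that each $a_{ij}$ is a contraction.*

*Proof.* (i) Let $T$ consist of $x_{ij}$ and all suffixes of $w$, including $w$ itself and the empty word $\emptyset$. On the space with orthonormal basis $(e_v)_{v\in T}$, define
$$X_{kl}\,e_v=\begin{cases}e_{x_{kl}v}&\text{if }x_{kl}v\in T,\\0&\text{otherwise.}\end{cases}$$
The point $X=[X_{kl}]$ is nilpotent. Since $T$ is closed under taking suffixes, $u(X)e_\emptyset$ equals $e_u$ for $u\in T$ and $0$ for every other word $u$.

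The block matrix $X$ acts by
$$X(e_l\otimes e_v)=\sum_{k:\ x_{kl}v\in T}e_k\otimes e_{x_{kl}v}.$$
This sum has at most one term, because $T$ has at most one word of each length $\ge2$, and its words of length one all lie in row $i$. Moreover, the word $x_{kl}v$ determines $l$ and $v$. So $X$ is a $0$–$1$ matrix with at most one $1$ in each column and each row, and $\|X\|\le1$.

Applying the contraction in (2) to $f\otimes e_\emptyset$ gives
$$\sum_{u\in T}\|a_uf\|^2=\Big\|\sum_{u\in T}a_uf\otimes e_u\Big\|^2\le\|f\|^2.$$
Keep only the terms $u=x_{ij}$ and $u=w$.

(ii) Apply (i) to $Y\mapsto h(Y^*)^*$. This is a contractive NC analytic function on the $q\times p$ ball, in letters $y_{ji}$. If $w=x_{i_1j_1}\cdots x_{i_mj_m}$, its coefficient at $y_{j_mi_m}\cdots y_{j_1i_1}$ is $a_w^*$. ∎

### (a) ⇒ (b)

Let $Z$ be the point of size $p+q$ with $Z_{ij}=(pq)^{-1/2}\,e_ie_{p+j}^*$. All products $Z_{ij}Z_{kl}$ vanish, and
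$$Z=\frac1{\sqrt{pq}}\Big(\sum_{i=1}^pe_i\otimes e_i\Big)\Big(\sum_{j=1}^qe_j\otimes e_{p+j}\Big)^*$$
has norm $1$. Since $a_\emptyset=0$, equality in (2) reads
$$1=\Big\|\sum_{i,j}a_{ij}\otimes Z_{ij}\Big\|=\frac{\|A\|}{\sqrt{pq}}.$$

### (b) ⇒ (c)

Rescale a pair of top singular vectors of $A$ to obtain $f_1,\dots,f_q\in\mathbb C^s$ and $g_1,\dots,g_p\in\mathbb C^r$ with
$$\sum_j\|f_j\|^2=q,\qquad\sum_i\|g_i\|^2=p,\qquad\sum_{i,j}\langle a_{ij}f_j,g_i\rangle=pq.$$
Since the $a_{ij}$ are contractions,
$$\sum_{i,j}\|a_{ij}f_j-g_i\|^2\le p\sum_j\|f_j\|^2-2pq+q\sum_i\|g_i\|^2=0.$$
The same bound holds for $\sum_{i,j}\|a_{ij}^*g_i-f_j\|^2$. Therefore
$$a_{ij}f_j=g_i,\qquad a_{ij}^*g_i=f_j\qquad\text{for all }i,j.\tag{3}$$
In particular $\|g_i\|\le\|f_j\|\le\|g_i\|$ for all $i,j$. By the normalization, all these vectors have length $1$.

Next we claim that
$$\begin{aligned}a_wf_j&=0&&\text{unless $w$ is a single letter in column $j$},\\ a_w^*g_i&=0&&\text{unless $w$ is a single letter in row $i$}.\end{aligned}\tag{4}$$
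The empty word is covered by $a_\emptyset=0$. Suppose $w$ is nonempty and is not a single letter in column $j$. Let $i$ be the row of its last letter. Part (i) of the lemma and (3) give $1+\|a_wf_j\|^2\le1$, which proves the first line. The second follows in the same way from part (ii).

By (3) and (4),
$$\langle f_j,f_l\rangle=\langle a_{1l}f_j,g_1\rangle=0\quad(j\ne l),\qquad\langle g_i,g_k\rangle=\langle a_{k1}^*g_i,f_1\rangle=0\quad(i\ne k).$$
Both families are thus orthonormal, so $s\ge q$ and $r\ge p$. Choose a unitary $U$ whose first columns are $f_1,\dots,f_q$, and a unitary $V$ whose first columns are $g_1,\dots,g_p$. Equations (3) and (4) specify the first $q$ columns and the first $p$ rows of every $V^*a_wU$:
$$V^*a_{ij}U=\begin{bmatrix}E_{ij}&0\\0&*\end{bmatrix},\qquad V^*a_wU=\begin{bmatrix}0&0\\0&*\end{bmatrix}\quad(|w|\ne1).$$

Let $\tilde h$ be the lower right block of $V^*hU$. It is NC analytic, contractive and zero at $0$. By (1), the other three blocks of $V^*h(X)U$ equal $X$, $0$ and $0$ near the origin. By the identity theorem, they do so on the whole ball.

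### (c) ⇒ (a)

If $\|X\|=1$ and $0<t<1$, then $t=\|tX\|\le\|h(tX)\|\le1$. Let $t\uparrow1$. ∎

## 4. Consequences

**One boundary point suffices.** The boundary hypothesis was used only at $Z$. So a contractive $h$ with $h(0)=0$ is a ball map as soon as it sends this one point to the boundary.

**Complete isometries.** A linear complete isometry $\mathbb C^{p\times q}\to\mathbb C^{r\times s}$ is a ball map. It therefore has the form (c), with $\tilde h$ linear and completely contractive. The classification in [BH, §3] and [HKMS, Theorem 3.3] thus follows from the theorem.

**Arbitrary base point.** The extension [HKMS, Theorem 1.7] follows, as it does there, from the classical Möbius map of the matrix ball. We include the details for completeness.

For $v\in\mathbb C^{r\times s}$ with $\|v\|<1$, put $D=(I-v^*v)^{1/2}$ and $D_*=(I-vv^*)^{1/2}$, and define
$$\Phi_v(u)=v-D_*\,u\,(I-v^*u)^{-1}D\qquad(\|u\|\le1).$$

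**Corollary.** *The NC ball maps $h$ with $h(0)=v$ are exactly the functions $\Phi_v\circ\varphi$ with $\varphi$ of the form* (c).

*Proof.* Write $\Phi=\Phi_v$ and $R=(I-v^*u)^{-1}D$, which is invertible. From $vD=D_*v$ we obtain
$$\Phi(u)=D_*^{-1}(v-u)R,\qquad I-v^*\Phi(u)=DR,$$
and
$$\begin{aligned}I-\Phi(u)^*\Phi(u)&=R^*\big[(I-u^*v)D^{-2}(I-v^*u)-(v-u)^*D_*^{-2}(v-u)\big]R\\&=R^*(I-u^*u)R.\end{aligned}$$
Hence, at each matrix size, $\Phi$ maps the closed unit ball continuously into itself and preserves its boundary. It exchanges $0$ and $v$. It is also an involution, since
$$\Phi(\Phi(u))=D_*^{-1}(D_*uR)(DR)^{-1}D=u.$$

If $h$ is contractive and NC analytic, so is $\Phi\circ h$. Indeed, $\Phi\circ h$ is holomorphic on the ball at each size, so its homogeneous expansion converges there. That expansion has the form (1), because $I-v^*h$ has invertible constant term and can be inverted as a formal power series.

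Thus $h\mapsto\Phi\circ h$ exchanges the ball maps sending $0$ to $v$ with those fixing $0$. Now apply the theorem. ∎

Finally, the results for maps $f$ into a pencil ball $\{X:\|L(X)\|\le1\}$ [HKMS, Theorem 1.9 and Corollary 1.10] are the theorem and the corollary applied to $h=L\circ f$.
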